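# An elementary proof of the Giampietro–Darmon–Daas formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daas proved a Gross–Zagier type factorisation for CM values of $p$-adic theta functions whenever the Shimura curve quotient $X_N/\mathrm w_N$ has genus zero. His proof rests on an $R=T$ theorem for Hilbert modular forms. We give a short proof that uses only classical facts about quaternion algebras and weight two cusp forms. A substitution in binary quadratic forms shows, for every $N=pq$, that the two sides of the formula differ by a limit of products $\prod_u u^{\mu(u/p^n)}$, where $\mu$ is a signed count of forms. In genus zero $\mu$ is odd, so the factors cancel in pairs up to sign.

## 1. Introduction

### 1.1 The theorem

Let $K_1,K_2$ be imaginary quadratic fields with coprime discriminants $D_1,D_2$ and rings of integers $\mathcal O_1,\mathcal O_2$. Put $w_i=\#\mathcal O_i^\times$ and $D=D_1D_2$. Let $p\ne q$ be primes inert in both fields, and put $N=pq$. Write $v=v_p$, and $z^*=z/p^{v(z)}$ for $z\in\mathbb Q_p^\times$.

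Let $\mathcal B\subset M_2(\mathbb Q_p)$ be the rational quaternion algebra ramified at $q$ and $\infty$. Let $\mathcal R$ be a maximal $\mathbb Z[1/p]$-order in $\mathcal B$, let $\Gamma$ be its group of elements of norm 1, and let $\pi\in\mathcal R$ have norm $p$. Thus
$$G:=\mathcal R^\times/p^{\mathbb Z}=\Gamma\sqcup\Gamma\pi .$$
Fix embeddings $\alpha_i:\mathcal O_i\to\mathcal R$, with fixed points $\tau_i,\tau_i'$ in the $p$-adic upper half plane.

For $c=[J]\in\operatorname{Pic}(K_i)$, write $\alpha_i(J)\mathcal R=\xi\mathcal R$ with $v(\operatorname{Nm}\xi)$ even. Put $c\alpha_i=\xi^{-1}\alpha_i\xi$, $c\tau_i=\xi^{-1}\tau_i$ and $c\tau_i'=\xi^{-1}\tau_i'$. Define
$$[z_1,z_1';z_2,z_2']=\frac{(z_1-z_2)(z_1'-z_2')}{(z_1'-z_2)(z_1-z_2')},\qquad
\Theta=\prod_{c_1,c_2}\ \prod_{g\in\Gamma}\,[c_1\tau_1,c_1\tau_1';\,g(c_2\tau_2),g(c_2\tau_2')].$$
Define $\Theta_p$ in the same way, with $g\in\Gamma\pi$. These are the quantities $\Theta(D_1,D_2)$ and $\Theta_p(D_1,D_2)$ of [Da2]. (There left ideals are used for $i=1$, which only replaces $c_1$ by $c_1^{-1}$. Replacing $\tau_2$ by $\pi\tau_2$ amounts to replacing $\Gamma$ by $\Gamma\pi$, since $\pi$ commutes with the class group action.)

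Let $\epsilon:\mathbb Q^\times\to\{\pm1\}$ be the homomorphism with $\epsilon(-1)=-1$ whose value at a prime $\ell$ is $(\frac{D_1}{\ell})$ if $\ell\nmid D_1$, and $(\frac{D_2}{\ell})$ otherwise. Following [GZ], put
$$\mathfrak F(m)=\prod_{d\mid m}d^{\,\epsilon(m/d)} .$$
Choose an integer $a$ with $a^2\equiv D\pmod{4N}$. For $\ell\in\{p,q\}$ and $x^2\equiv D\pmod{4\ell}$, define $\delta_\ell(x)=\pm1$ by $x\equiv\delta_\ell(x)a\pmod{2\ell}$. Put $\delta=\delta_p\delta_q$ and
$$P=\prod_{\substack{x^2<D\\ x^2\equiv D\ (4N)}}\mathfrak F\Big(\frac{D-x^2}{4N}\Big)^{\delta(x)} .$$
Another choice of $a$ replaces $P$ by $P^{\pm1}$.

Let $X_N$ be the Shimura curve of discriminant $N$, and $\mathrm w_N$ its Atkin–Lehner involution.

**Theorem 1** (Daas [Da2, Theorem 1.1]). *If $X_N/\mathrm w_N$ has genus zero, then $(\Theta/\Theta_p)^{\pm2/w_1w_2}=\pm P$. Precisely,*
$$(\Theta/\Theta_p)^{\pm1}=P^{\,w_1w_2/2}.$$

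Taking $N=pq$ loses nothing. The definition of $\delta$ in [Da2] presupposes it, and by Ogg's classification [O2] the genus hypothesis forces it.

### 1.2 Previous work

Giampietro and Darmon [GD] conjectured the formula for $N\in\{6,10,22\}$. Three approaches are known for these levels.

* Daas [Da1] deduces the formula from Phillips's arithmetic intersection formula [Ph] and the Čerednik–Drinfeld theorem.
* The same paper gives a $p$-adic proof, except when $(p,q)=(2,11)$. It deforms a Hilbert Eisenstein series by means of an $R=T$ theorem.
* Crabit Nicolau [CN] proves the archimedean form of the conjecture, using real-analytic Hilbert Eisenstein series, holomorphic projection and Green's functions.

The only proof of the full Theorem 1 that I know is in [Da2]. It starts from the cusp form produced by the $R=T$ theorem. It then adds a $p$-inverted version of the Howard–Yang count [HY], a computation of a $U_q$-eigenvalue, and an inspection of the genus one quotients. More recently, Bordignon and Hassan [BH] proved a related rationality theorem in all even weights, using Nekovář's $p$-adic heights.

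### 1.3 What is new

Let $\mathcal Q$ be the set of integral binary quadratic forms $Q=[A,B,C]$ of discriminant $D$ with $N\mid A$. Put $\chi(Q)=\epsilon(A)\delta(B)$. For $r\in\mathbb Q$, write $Q(r)=Ar^2+Br+C$ and define
$$\mu(r)=\sum_{\substack{Q\in\mathcal Q,\ \ B\equiv a\ (2q)\\ A>0>Q(r)}}\chi(Q).$$
Only finitely many forms have $AQ(r)<0$, because
$$(2Ar+B)^2-4AQ(r)=D. \tag{1}$$
Translating forms shows that $\mu(r+1)=\mu(r)$.

The main new result is an exact formula that needs no genus hypothesis.

**Theorem 2.** *For a suitable choice of $a$ and of a sign $\sigma$, the limit*
$$\mathcal L=\lim_{\substack{n\to\infty\\ n\text{ odd}}}\ \prod_{\substack{0<u<p^n\\ p\nmid u}}u^{\,\mu(u/p^n)}$$
*exists in $\mathbb Z_p^\times$, and $(\Theta/\Theta_p)^{\sigma}=(P\mathcal L)^{w_1w_2/2}$.*

The genus enters only through the following statement.

**Proposition 3.** *If $X_N/\mathrm w_N$ has genus zero, then $\mu(-r)=-\mu(r)$ for all $r\in\mathbb Q$.*

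*Proof of Theorem 1.* For $n\ge3$, pair $u$ with $p^n-u$. The two exponents are opposite, so each pair contributes $\pm1$ modulo $p^n$. Hence $\mathcal L=\pm1$. Now apply Theorem 2, noting that $w_1w_2/2$ is even. ∎

Theorem 2 is proved in §§2–3, and Proposition 3 in §4. The argument uses no Galois representations, Hilbert or $p$-adic modular forms, heights, or $p$-adic uniformisation, and no result from the papers in §1.2. It is multiplicative throughout, so powers of $p$ and roots of unity need no separate treatment.

The outside inputs are the basic arithmetic of quaternion algebras, the weight two Eichler–Shimura isomorphism, the decomposition into old and new forms, and classical genus formulas. They are stated where they are used.

Several ideas have precedents. Counting pairs of embeddings through the order they generate goes back to [GZ] and [GKZ]. Sums like $\mu$ occur in [Z] and [EGKR]. Divisor sums are interpreted as intersection numbers of geodesics in [DPV]. Products like $\mathcal L$ are derivatives of the modular elements of Mazur and Tate [MT]. The new step is the congruence in §3, which links such a product directly to $\Theta/\Theta_p$ and $P$.

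### 1.4 A Hilbert symbol

For $x\in\mathbb Q$, the number $z=(x^2-D)/4$ is a norm from $\mathbb Q(\sqrt D)$. So $(D_1,z)_\ell=(D_2,z)_\ell$ for every prime $\ell$. Evaluating this symbol with a $D_i$ prime to $\ell$, and then applying Hilbert reciprocity, gives
$$(D_1,z)_\ell=\epsilon(\ell)^{v_\ell(z)},\qquad \epsilon(z)=1. \tag{2}$$
In particular, every $m=(D-x^2)/4N$ occurring in $P$ satisfies
$$\epsilon(m)=-1,\qquad \mathfrak F(m)=\prod_{d\mid m}d^{-\epsilon(d)}. \tag{3}$$

## 2. The theta quotient as a product over rational numbers

We use the Skolem–Noether theorem and the following standard facts [V].

* Rational quaternion algebras are classified by their sets of ramified places, and these sets have even size.
* The completion $\mathcal R_q$ consists of all integral elements of $\mathcal B_q$. It has a maximal ideal $\mathfrak m$ with residue field $\mathbb F_{q^2}$. Conjugation by $g$ is trivial on this field exactly when $v_q(\operatorname{Nm}g)$ is even.
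* Every fractional right $\mathcal R$-ideal is principal (Eichler). This was already needed to define $\Theta$.

### 2.1 Embeddings and lattices

Let $\mathcal B^\circ$ be the group of $g\in\mathcal B^\times$ with $v_q(\operatorname{Nm}g)$ even. For $\ell\nmid N$, identify $\mathcal R_\ell$ with $M_2(\mathbb Z_\ell)$. A *lattice system* is a family, indexed by the primes $\ell\nmid N$, of homothety classes of lattices in $\mathbb Q_\ell^2$, almost all equal to $[\mathbb Z_\ell^2]$.

The map $g\mapsto\Lambda(g)=([g\mathbb Z_\ell^2])_\ell$ is a bijection from $\mathcal B^\circ/\mathbb Q^\times\mathcal R^\times$ to the set of lattice systems. It is surjective because the right ideal with prescribed completions $g_\ell\mathcal R_\ell$ and $\mathcal R_q$ is principal. It is injective because an element of $\mathcal B^\times$ that lies in $\mathbb Q_\ell^\times\mathcal R_\ell^\times$ for all $\ell\neq p$ lies in $\mathbb Q^\times\mathcal R^\times$.

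Call an embedding $\psi:K_i\to\mathcal B$ *oriented* if $\psi\equiv\alpha_i\pmod{\mathfrak m}$ on $\mathcal O_i$. Since $q$ is inert, exactly one of $\psi$ and its complex conjugate $\bar\psi$ is oriented. Let $E_i$ be the set of oriented $\psi$ with $\psi(\mathcal O_i)\subset\mathcal R$. The group $G$ acts on $E_i$ by conjugation. For any oriented $\psi$,
$$g^{-1}\psi g\in E_i\iff g\in\mathcal B^\circ\text{ and }\Lambda(g)\text{ is stable under }\psi(\mathcal O_i). \tag{4}$$

**Lemma 4.** *The embeddings $c\alpha_i$, for $c\in\operatorname{Pic}(K_i)$, represent each $G$-orbit in $E_i$ once. The stabiliser of $\psi\in E_i$ is $\psi(\mathcal O_i^\times)$.*

*Proof.* By Skolem–Noether and (4), the orbits correspond to the $\alpha_i(\mathcal O_i)$-stable lattice systems, modulo the centraliser $\alpha_i(K_i^\times)$. The module $\mathbb Z_\ell^2$ is free of rank one over $\mathcal O_i\otimes\mathbb Z_\ell$. So the stable systems are the $([\alpha_i(J)\mathbb Z_\ell^2])_\ell$, for fractional ideals $J$. Since $p$ and $q$ are inert, the system determines $J$ up to $\mathbb Q^\times$.

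If $\alpha_i(J)\mathcal R=\xi\mathcal R$, then $\xi\in\mathcal B^\circ$ and this system is $\Lambda(\xi)$. This proves the first claim. The second follows from $\mathcal O_i[1/p]^\times=p^{\mathbb Z}\mathcal O_i^\times$. ∎

### 2.2 The invariant of a pair

Given embeddings $\psi_i:K_i\to\mathcal B$, put $\theta_i=\psi_i(\sqrt{D_i})$ and $\omega_i=(D_i+\theta_i)/2$, so that $\psi_i(\mathcal O_i)=\mathbb Z[\omega_i]$. Define the *invariant* $x\in\mathbb Q$ of the pair, and an element $j$, by
$$\theta_1\theta_2+\theta_2\theta_1=2x,\qquad j=\omega_1\omega_2-\omega_2\omega_1=\tfrac12(\theta_1\theta_2-x).$$
Then
$$\operatorname{Tr}(\omega_1\omega_2)=\frac{D+x}2,\qquad j\theta_i=-\theta_ij,\qquad -j^2=\operatorname{Nm}j=\frac{D-x^2}4. \tag{5}$$
Since $K_1\not\cong K_2$, the elements $\theta_1,\theta_2$ generate $\mathcal B$, and $j\ne0$. Hence $x^2<D$. Also $j\in\mathfrak m$, because the residue field is commutative. So $(D-x^2)/4\in q\mathbb Z_q$. By (5), the residue of $(D+x)/2$ modulo $q$ is the same for all oriented pairs.

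Let $s_i$ be the eigenvalue of $\alpha_i(\sqrt{D_i})$ on the column vector $(\tau_i,1)$, and put $s=s_1s_2$. Then $s^2=D$. Since $p$ is inert in both fields, $s\in\mathbb Z_p^\times$.

**We now fix $a$.** Choose it so that $(D+a)/2$ is an integer congruent to $(D+s)/2$ modulo $p$, and to the common residue above modulo $q$. Then $a^2\equiv D\pmod{4N}$ and $a\equiv s\pmod{2p\mathbb Z_p}$. Every pair in $E_1\times E_2$ has its invariant in
$$S=\{x\in a+2q\mathbb Z[1/p]:\ x^2<D\}.$$
For $x\in S$, put
$$m_x=\frac{D-x^2}{4q}\in\mathbb Z[1/p],\qquad \rho(x)=\sum_{d\mid m_x^*}\epsilon(d),\qquad y_\pm=\frac{x\mp s}{2}.$$
Thus $y_+y_-=-qm_x$, and $y_--y_+=s$ is a unit. Let $p^{k(x)}$ be the denominator of $(D+x)/2$. Equivalently,
$$k(x)=\max(0,-v(y_+))=\max(0,-v(y_-)).$$

**Lemma 5.** *For $x\in S$, exactly $\rho(x)$ orbits of $G$ on $E_1\times E_2$ have invariant $x$.*

*Proof.* Write $\rho(x)=\prod_{\ell\ne p}\rho_\ell$, where $\rho_\ell=\sum_{t=0}^{v_\ell(m_x)}\epsilon(\ell)^t$.

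*Existence.* By (5), a pair of embeddings into $\mathcal B$ with invariant $x$ gives an isomorphism $\mathcal B\cong(D_1,-qm_x)_{\mathbb Q}$. Conversely, such an isomorphism gives a pair: take standard generators $\theta_1,j$ and put $\theta_2=\theta_1^{-1}(x+2j)$.

Both algebras are definite. By (2), they agree at a prime $\ell\ne p$ exactly when $\rho_\ell\neq0$. Agreement at $p$ then follows by parity. So a pair exists if and only if $\rho(x)\ne0$. Assume this from now on. In particular $\rho_q=1$.

*Reduction to lattices.* Fix such a pair. After replacing it by $(\bar\psi_1,\bar\psi_2)$ if necessary, $\psi_1$ is oriented. Then $\psi_2$ is oriented too. Otherwise $(\psi_1,\bar\psi_2)$ would be an oriented pair with invariant $-x$. This would give $(D-x)/2\equiv(D+x)/2\pmod q$, which is impossible as $q\nmid D$.

By Skolem–Noether, every pair with invariant $x$ is $g^{-1}(\psi_1,\psi_2)g$ for a unique $g\in\mathcal B^\times/\mathbb Q^\times$. By (4), the orbits to be counted therefore correspond to the lattice systems stable under $\omega_1$ and $\omega_2$. It remains to show that there are $\rho_\ell$ stable classes at each $\ell\nmid N$.

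*The local count.* By symmetry, assume $\ell\nmid D_1$. Put $K=\mathbb Q_\ell[\omega_1]$ and $\mathcal O=\mathbb Z_\ell[\omega_1]$, so that $\theta_1\in\mathcal O^\times$. We have $\omega_2=z+\theta_1^{-1}j$, where $z=(D_2+x\theta_1^{-1})/2\in K$. This $z$ has trace $D_2$ and norm $\operatorname{Nm}\omega_2+qm_x/D_1$, so $z\in\mathcal O$. Hence the stable lattices are the $\mathcal O$-lattices stable under $j$.

Identify $\mathbb Q_\ell^2$ with $K$ as a $K$-module. By (5), $j$ acts as $y\mapsto\beta\bar y$ for some $\beta\in K$ with $\beta\bar\beta=-qm_x$.

* If $\epsilon(\ell)=-1$, the only class of $\mathcal O$-lattices is $[\mathcal O]$. It is stable because $\beta$ is integral. Here $\rho_\ell=1$.
* If $\epsilon(\ell)=1$, then $K=\mathbb Q_\ell\times\mathbb Q_\ell$ and $\beta=(\beta_1,\beta_2)$. The classes are $[\mathbb Z_\ell\times\ell^t\mathbb Z_\ell]$ for $t\in\mathbb Z$. Stability means $-v_\ell(\beta_1)\le t\le v_\ell(\beta_2)$, which gives $v_\ell(m_x)+1=\rho_\ell$ classes. ∎

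### 2.3 The product

If $k(x)>0$, then $y_+/y_-=1-s/y_-\equiv1\pmod{p^{k(x)}}$. Only finitely many $x\in S$ have a given $k(x)$. So the product
$$T=\prod_{x\in S}\Big(\frac{x-s}{x+s}\Big)^{(-1)^{k(x)}\rho(x)}$$
converges in $\mathbb Q_p^\times$, in any order.

**Proposition 6.** *We have $(\Theta/\Theta_p)^\sigma=T^{w_1w_2/2}$ for a sign $\sigma$.*

*Proof.* The factors of $\Theta$ and $\Theta_p$ together are indexed by the triples $(c_1,c_2,g)$ with $g\in G$. Attach to a triple the pair
$$(\psi_1,\psi_2)=(c_1\alpha_1,\ g(c_2\alpha_2)g^{-1})\in E_1\times E_2,$$
and let $x$ be its invariant.

*The value of the factor.* The factor is $[z_1,z_1';z_2,z_2']$, where $z_i,z_i'$ are the eigenlines of $\theta_i$ for the eigenvalues $s_i,-s_i$. These four lines are distinct, since $\theta_1,\theta_2$ generate $\mathcal B$. Change basis over $\mathbb C_p$ so that $z_1=\infty$ and $z_1'=0$. Then the cross-ratio is $z_2'/z_2$, and
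$$\theta_1=s_1\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad \theta_2=\frac{s_2}{z_2-z_2'}\begin{pmatrix}z_2+z_2'&-2z_2z_2'\\2&-z_2-z_2'\end{pmatrix}.$$
So $x=s(z_2+z_2')/(z_2-z_2')$, and the factor equals $(x-s)/(x+s)$.

*Numerator or denominator.* As $p$ is inert, $\omega_i$ stabilises a lattice $L_i\subset\mathbb Q_p^2$ that is unique up to scaling. In any basis of $L_i$, the off-diagonal entries of $\omega_i$ are units, since its characteristic polynomial is irreducible modulo $p$.

Scale and choose a basis so that $L_1=\mathbb Z_p\oplus\mathbb Z_p$ and $L_2=\mathbb Z_p\oplus p^k\mathbb Z_p$, with $k\geq0$. Then $\operatorname{Tr}(\omega_1\omega_2)\in p^{-k}\mathbb Z_p^\times+\mathbb Z_p$, so $k=k(x)$. Conjugating one embedding by $h$ replaces its lattice $L_i$ by $hL_i$, and so changes $k$ by $v(\operatorname{Nm}h)$ modulo 2. Thus $(-1)^{k(x)}$ takes a constant value $\sigma$ on the factors of $\Theta$, and the value $-\sigma$ on those of $\Theta_p$.

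*Multiplicity.* By Lemma 4, every $G$-orbit in $E_1\times E_2$ arises from a triple. The orbit determines $c_1$, $c_2$ and the double coset $U_1gU_2$, where $U_i$ is the stabiliser of $c_i\alpha_i$. We have $\#U_i=w_i$ and $U_1\cap gU_2g^{-1}=\{\pm1\}$. So each orbit arises from exactly $w_1w_2/2$ triples. Now apply Lemma 5. ∎

## 3. The congruence

We prove Theorem 2 by showing that $\mathcal L=T/P$. The key is the substitution $x=2Ar+B$.

**Lemma 7.** *Let $n\ge1$. Consider the pairs $(r,Q)$ in which $r=u/p^n$, with $0<u<p^n$ and $p\nmid u$, and $Q=[A,B,C]$ occurs in the sum $\mu(r)$. The formulas*
$$x=2Ar+B,\qquad d=A^*/q,\qquad \eta=\delta_p(B)$$
*give a bijection from these pairs to the triples $(x,d,\eta)$ with $x\in S$, $k(x)<n$, $d\mid m_x^*$ and $\eta=\pm1$. Moreover,*
$$A=p^{\,n+v(y_\eta)}qd,\qquad u\equiv\frac{y_\eta^*}{qd}\pmod{p^n}. \tag{6}$$

*Proof.* Start with a pair. By (1) we have $x\in S$ and $m_x=-(A/q)Q(r)$, so $d\mid m_x^*$. In the factorisation
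$$AC=\frac{B-\eta s}{2}\cdot\frac{B+\eta s}{2},$$
the first factor lies in $p\mathbb Z_p$ by the definition of $\eta$. The second differs from it by $\eta s$, so is a unit. Therefore
$$y_\eta-Ar=\frac{B-\eta s}2\in A\mathbb Z_p. \tag{7}$$
In other words, $y_\eta/A\equiv u/p^n\pmod{\mathbb Z_p}$. This gives (6). It also gives $k(x)<n$, since $p\mid A$. By (6), the triple determines $A$ and $r$, and hence $B$ and $C$.

Conversely, given a triple, define $A$ and $u$ by (6), and put $B=x-2Ar$. Then $N\mid A$ and (7) holds. Consider the numbers
$$\frac{B-a}{2q}=\frac{x-a}{2q}-\frac Aq\,r,\qquad C:=\frac{B^2-D}{4A}=Ar^2-xr-\frac{qm_x}{A}.$$
By (7), both lie in $\mathbb Z_p$. The right-hand sides show that both lie in $\mathbb Z[1/p]$. So they are integers. Finally, (1) gives $Q(r)<0$, and (7) gives $\delta_p(B)=\eta$. ∎

Let $n$ be odd. Since $\epsilon(p)=\epsilon(q)=-1$, formula (6) gives $\chi(Q)=\eta(-1)^{v(y_\eta)}\epsilon(d)$. Multiplying the congruences in (6) with these exponents, we obtain
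$$\prod_{\substack{0<u<p^n\\p\nmid u}}u^{\mu(u/p^n)}\equiv\prod_{\substack{x\in S\\k(x)<n}}Z(x)\pmod{p^n}, \tag{8}$$
where
$$Z(x)=\prod_{\eta=\pm1}\ \prod_{d\mid m_x^*}\Big(\frac{y_\eta^*}{qd}\Big)^{\eta(-1)^{v(y_\eta)}\epsilon(d)}\in\mathbb Z_p^\times .$$

If $v(m_x)>0$, then $k(x)=0$. So the $x\in S$ with $v(m_x)>0$ are exactly the integers $x$ that occur in $P$ and have $\delta_q(x)=1$.

**Lemma 8.** *For $x\in S$,*
$$Z(x)=\Big(\frac{y_+}{y_-}\Big)^{(-1)^{k(x)}\rho(x)}\cdot\begin{cases}1&\text{if }v(m_x)\le0,\\ \mathfrak F(m_x/p)^{-2\delta(x)}&\text{if }v(m_x)>0.\end{cases}$$

*Proof.* If $v(m_x)\le0$, then $v(y_+)=v(y_-)=-k(x)$. The factors $qd$ cancel, and the formula follows.

Suppose $e=v(m_x)>0$, and write $\delta=\delta(x)=\delta_p(x)$. Then $v(y_\delta)=e$ and $v(y_{-\delta})=0$. By (3),
$$\mathfrak F(m_x/p)=\prod_{t=0}^{e-1}\ \prod_{d\mid m_x^*}(p^td)^{-(-1)^t\epsilon(d)}.$$

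If $e$ is even, this equals $p^{e\rho(x)/2}$. The factors $qd$ in $Z(x)$ again cancel, so
$$Z(x)=(y_+^*/y_-^*)^{\rho(x)}=(y_+/y_-)^{\rho(x)}\,p^{-\delta e\rho(x)},$$
as required.

If $e$ is odd, then $\epsilon(m_x^*)=\epsilon(m_x/p)=-1$. Pairing $d$ with $m_x^*/d$ gives $\rho(x)=0$. Hence $\mathfrak F(m_x/p)=\prod_d d^{-\epsilon(d)}$, and
$$Z(x)=\prod_{d\mid m_x^*}\Big(\frac{y_+^*y_-^*}{q^2d^2}\Big)^{-\delta\epsilon(d)}=\prod_{d\mid m_x^*}d^{\,2\delta\epsilon(d)},$$
as required. ∎

*Proof of Theorem 2.* The terms $x$ and $-x$ contribute equally to $P$, and exactly one of them has $\delta_q=1$. So Lemma 8 gives $\prod_{x\in S}Z(x)=T/P$. By (8), the limit $\mathcal L$ exists and equals $T/P$. Now apply Proposition 6. ∎

## 4. The function $\mu$ is odd in genus zero

We show that $\mu(r)+\mu(-r)$ is the real part of a period of a new cusp form fixed by the Fricke involution $W_N$. The genus hypothesis says that no nonzero form of this kind exists.

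For $r=(t:u)\in\mathbb P^1(\mathbb Q)$, let $\operatorname{sgn}Q(r)$ be the sign of $Q(t,u)$. This is nonzero because $D$ is not a square. Define
$$\phi(r,r')=\frac14\sum_{Q\in\mathcal Q}\chi(Q)\big(\operatorname{sgn}Q(r)-\operatorname{sgn}Q(r')\big).$$
The sum is finite by (1), and $\phi(r,r')+\phi(r',r'')=\phi(r,r'')$. Using first $\chi(-Q)=-\chi(Q)$ and then $\chi([A,-B,C])=\chi([A,B,C])$, we find
$$\phi(\infty,r)=\sum_{A>0>Q(r)}\chi(Q)=\mu(r)+\mu(-r). \tag{9}$$

Let $\{\ell,\ell'\}=\{p,q\}$. Let $\Gamma^*\subset\mathrm{PGL}_2^+(\mathbb Q)$ be the group generated by $\Gamma_0(N)$ and the Atkin–Lehner matrices $W_p,W_q$.

**Lemma 9.** *The function $\phi$ is $\Gamma^*$-invariant, and*
$$\sum_{\gamma\in\Gamma_0(N)\backslash\Gamma_0(\ell')}\phi(\gamma r,\gamma r')=0 .$$

*Proof.* By (2), every form of discriminant $D$ has $\epsilon(A)=\epsilon(C)$. The two standard generators of $\mathrm{SL}_2(\mathbb Z)$ either fix $A$ or exchange $A$ and $C$. So $\epsilon(A)$ is invariant under $\mathrm{SL}_2(\mathbb Z)$.

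For $\gamma=\begin{pmatrix}t&t'\\u&u'\end{pmatrix}\in\mathrm{SL}_2(\mathbb Z)$, we have $Q\circ\gamma=[Q(t,u),B',Q(t',u')]$, where
$$B'=B+2Att'+2u(Bt'+Cu')=-B+2Att'+2u'(Bt+Cu). \tag{10}$$
The first expression shows that $\Gamma_0(N)$ preserves $\mathcal Q$ and $\chi$.

We may take $W_\ell=\gamma\cdot\operatorname{diag}(\ell,1)$, with $\ell'\mid u$ and $\ell\mid u'$. For $Q\in\mathcal Q$,
$$\ell^{-1}Q\circ W_\ell=[\,\ell Q(t,u),\ B',\ Q(t',u')/\ell\,]\in\mathcal Q .$$
This map permutes $\mathcal Q$, since $W_\ell^2\in\ell\,\Gamma_0(N)$. It reverses $\epsilon(A)$, since $\epsilon(\ell)=-1$. By (10), it preserves $\delta_{\ell'}(B)$ and reverses $\delta_\ell(B)$. So it preserves $\chi$, and $\phi$ is $\Gamma^*$-invariant.

Now expand the sum in the lemma, and collect the terms with a given $Q'=Q\circ\gamma$. Their total weight is $\sum\chi(Q'\circ g)$, taken over the $g\in\Gamma_0(\ell')/\Gamma_0(N)$ with $Q'\circ g\in\mathcal Q$. This depends only on the $\Gamma_0(\ell')$-class of $Q'$, so we may assume $Q'=[A,B,C]\in\mathcal Q$.

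The first column $(t:u)$ of $g$ identifies the cosets with $\mathbb P^1(\mathbb F_\ell)$, and $Q'(t,u)\equiv u(Bt+Cu)\pmod\ell$. Since $\ell\nmid B$, exactly two cosets contribute: $u\equiv0$ and $Bt+Cu\equiv0$. They give the same value of $\epsilon$. By (10), they give the same value of $\delta_{\ell'}$ and opposite values of $\delta_\ell$. So they cancel. ∎

Write $S_2(M)=S_2(\Gamma_0(M))$ and $g_0(M)=\dim S_2(M)$. Since $S_2(1)=0$, the old subspace of $S_2(N)$ is, by [AL],
$$S_2(p)\oplus S_2(p)|W_q\oplus S_2(q)\oplus S_2(q)|W_p. \tag{11}$$
The new subspace is its orthogonal complement.

The next lemma is a well-known consequence of the Jacquet–Langlands correspondence. The classical genus formulas are enough to prove it.

**Lemma 10.** *The space of new forms in $S_2(N)$ fixed by $W_N$ has dimension $g(X_N/\mathrm w_N)$.*

*Proof.* We use the genus and fixed point formulas in [O1, O2]. For squarefree $M$, with products over the primes dividing the level,
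$$g_0(M)=1+\tfrac1{12}\prod(\ell+1)-\tfrac14\prod\big(1+(\tfrac{-4}\ell)\big)-\tfrac13\prod\big(1+(\tfrac{-3}\ell)\big)-\tfrac12\prod2,$$
$$g(X_N)=1+\tfrac1{12}\prod(\ell-1)-\tfrac14\prod\big(1-(\tfrac{-4}\ell)\big)-\tfrac13\prod\big(1-(\tfrac{-3}\ell)\big).$$
Expanding the products gives $g(X_N)=g_0(N)-2g_0(p)-2g_0(q)$.

The involutions $W_N$ on $X_0(N)$ and $\mathrm w_N$ on $X_N$ have the same number of fixed points. It is the class number $h(-4N)$, plus $h(-N)$ if $N\equiv3\pmod4$. So Riemann–Hurwitz gives
$$g(X_N/\mathrm w_N)=g(X_0(N)/W_N)-g_0(p)-g_0(q).$$
Finally, $W_N$ interchanges the summands of (11) in pairs. So the old forms fixed by $W_N$ form a space of dimension $g_0(p)+g_0(q)$. ∎

*Proof of Proposition 3.* We use the Eichler–Shimura isomorphism in weight two [Sh, Theorem 8.4]. For a Fuchsian group $\Delta$ of the first kind, it says that
$$f\longmapsto\Big(\gamma\mapsto\operatorname{Re}\int_{z_0}^{\gamma z_0}f(z)\,dz\Big)$$
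is a bijection from $S_2(\Delta)$ to the homomorphisms $\Delta\to\mathbb R$ that vanish on parabolic elements. The base point $z_0$ is arbitrary and may be a cusp.

By Lemma 9, $\gamma\mapsto\phi(r,\gamma r)$ is a homomorphism on $\Gamma^*$ that does not depend on $r$. It therefore vanishes on parabolic elements, and comes from some $f\in S_2(\Gamma^*)$. Since $N$ is squarefree, $\Gamma^*$ is transitive on $\mathbb P^1(\mathbb Q)$. Hence
$$\phi(r,r')=\operatorname{Re}\int_r^{r'}f(z)\,dz\qquad\text{for all }r,r'\in\mathbb P^1(\mathbb Q).$$

By Lemma 9, all periods of the trace of $f$ from $\Gamma_0(N)$ to $\Gamma_0(\ell')$ have real part zero. So this trace vanishes, and $f$ is orthogonal to $S_2(\ell')$. Since $W_\ell$ is unitary and fixes $f$, the form $f$ is also orthogonal to $S_2(\ell')|W_\ell$.

Thus $f$ is new and fixed by $W_N$. If $X_N/\mathrm w_N$ has genus zero, Lemma 10 gives $f=0$. Then $\phi=0$, and (9) gives $\mu(-r)=-\mu(r)$. ∎

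This completes the proof of Theorem 1.
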